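# Sharp tail bounds on the speed of quantum trajectories under continuous-measurement feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how likely a continuously monitored quantum trajectory is to exceed a given velocity, such as the ensemble quantum speed limit (QSL). We derive a bound of Mandelstam–Tamm type that depends only on the spectral widths of the Hamiltonian and the measured observables. It holds in every finite dimension, for arbitrary feedback and for adaptive, multichannel and inefficient measurements. The bound is within a factor of 12 of the best possible one for all parameters. At short times its ratio to the optimum tends to one, uniformly in the threshold. For a fixed, efficiently measured observable with nonzero initial variance, we also obtain two-sided bounds and the exact short-time probability of exceeding the ensemble QSL. This probability is at most 0.3173…, whereas the known state-independent bounds tend to one. For a feedback-stabilized qubit, we improve the known concentration bounds wherever they are nontrivial.

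## I. Introduction

A quantum state needs a minimum time to travel a given distance. The QSLs of Mandelstam and Tamm [1] and Margolus and Levitin [2] quantify this for isolated systems. Extensions cover open dynamics [3] and feedback control [4,5].

In measurement-based feedback, a controller acts on the system according to a continuously acquired record [6]. Each record defines a conditioned state. A QSL for the average of these states does not constrain them individually. García-Pintos and del Campo [7] found numerically that many trajectories exceed the ensemble QSL velocity, and showed that monitoring makes the Bures angle diffuse.

Kobayashi [8] recently bounded the probability of such an exceedance under feedback. One of the bounds requires the mean and variance of the velocity. The others are state independent and use the largest possible drift and diffusion of the fidelity. They apply only above a drift threshold, and they tend to one at short times. How far they lie from the best possible bound was left undetermined.

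Related work treats trajectory speed limits based on a conditional Fisher information [9], passage times into decoherence-free subspaces [10], and concentration of the measurement record [11,12]. Control of a qubit by adaptive measurement alone has also been studied [13], including its optimization [14]. To our knowledge, the optimal tail of the distance travelled by a conditioned state has not been obtained.

In this paper, we find that tail up to an absolute constant at all times, and exactly in the short-time limit. We work with the Bures angle, whose drift and diffusion draw on the same measurement strength and cannot be maximal together. A time change then reduces every protocol to one Brownian motion, and explicit qubit protocols give matching lower bounds. A separate pathwise estimate gives exact asymptotics when the measured observable is fixed.

Several ideas come from earlier work. Dimension-free tail estimates through the squared norm of a martingale appear in Ref. [15], and comparison of diffusions by time change in Ref. [16]. Switching between radial and tangential motion is known in martingale control [17]. Measurement perpendicular to the Bloch vector was used to produce deterministic evolution in Ref. [18]. Our pathwise estimate uses the Doss–Sussmann transformation [19].

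Section II presents the general bounds and their optimality. Section III treats the qubit model of Ref. [8]. The proofs are given in the appendices.

## II. Probability bounds for the Bures angle of a monitored system

### A. Stochastic angle dynamics

A finite-dimensional system starts in a pure state $\rho_0=|\psi_0\rangle\langle\psi_0|$. With $\hbar=1$, its conditioned state satisfies

$$
d\rho^{\rm c}_t=-i[H_t,\rho^{\rm c}_t]\,dt+\sum_j\mathcal D[L_{j,t}]\rho^{\rm c}_t\,dt+\sum_j\sqrt{\eta_j}\,\mathcal H[L_{j,t}]\rho^{\rm c}_t\,dW_{j,t}. \tag{1}
$$

Here $\mathcal D[L]\rho=-\frac12[L,[L,\rho]]$ and $\mathcal H[L]\rho=\{L,\rho\}-2\,{\rm Tr}(L\rho)\rho$. The finitely many innovations $W_j$ are independent Wiener processes, and $\eta_j\in[0,1]$ are detector efficiencies. The Hermitian operators $H_t$ and $L_{j,t}$ may depend on the entire past record.

Let $r_O=\lambda_{\max}(O)-\lambda_{\min}(O)$. For constants $\omega\ge0$ and $\kappa>0$, we call a protocol *admissible* if

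$$
r_{H_t}\le2\omega,\qquad \sum_j r_{L_{j,t}}^2\le4\kappa . \tag{2}
$$

Reference [8] considers one fixed operator $L$, unit efficiency, and $H_t=u_tH$ with $|u_t|\le u_{\max}$. This is the special case $\omega=u_{\max}r_H/2$, $\kappa=r_L^2/4$.

The Bures angle $\theta_t\in[0,\pi/2]$ is defined by $\cos^2\theta_t=F^{\rm c}_t={\rm Tr}(\rho_0\rho^{\rm c}_t)$. With $\rho_t={\rm E}[\rho_t^{\rm c}]$, the trajectory velocity and the ensemble QSL velocity are

$$
v_{\rm c}=\frac{\sin^2\theta_\tau}{\tau},\qquad v_{\rm QSL}=\frac1\tau\int_0^\tau\|\dot\rho_t\|_\infty\,dt . \tag{3}
$$

They obey ${\rm E}[v_{\rm c}]\le v_{\rm QSL}$ [3,7,8]. We allow any threshold $0<v\le1/\tau$, including $v=v_{\rm QSL}$. Larger thresholds are never reached. We set

$$
\Theta=\arcsin\sqrt{v\tau},\qquad s=\kappa\tau,\qquad \zeta=\frac{\Theta-\omega\tau}{\sqrt s}. \tag{4}
$$

In this notation, the state-independent result of Ref. [8] is $\Pr[v_{\rm c}\ge v]\le\min\{P_{\rm C},P_{\rm E}\}$ for $v>A_{\max}$, where

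$$
P_{\rm C}=\frac1{1+\chi},\qquad P_{\rm E}=e^{-\chi/2},\qquad \chi=\frac{\tau(v-A_{\max})^2}{\kappa}. \tag{5}
$$

The constant $A_{\max}=\omega+\sqrt\kappa\,\Delta_0$ bounds the drift of $1-F_t^{\rm c}$, and $\Delta_0^2$ is the variance of $L$ in $|\psi_0\rangle$.

Our starting point is a joint estimate of drift and diffusion. Let $V_t\le\kappa$ be the sum of the variances of the $L_{j,t}$ in $\rho_t^{\rm c}$. Appendix A 1 shows that, for $0<\theta_t<\pi/2$,

$$
d\theta_t\le\sum_j a_{j,t}\,dW_{j,t}+\left[\frac{V_t-a_t^2}{2}\cot\theta_t+\omega+\sqrt{V_t(\kappa-V_t)}\right]dt , \tag{6}
$$

where $a_t^2=\sum_ja_{j,t}^2\le V_t$. The inequality refers to the drift, and the martingale parts are equal.

The measurement therefore moves the state in three competing ways. The part $a_t^2$ of the variance produces radial noise. The part $V_t-a_t^2$ can produce an outward drift through tangential noise. The last term drags the state toward an eigenstate of the observable, and it vanishes when the variance is maximal.

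### B. Finite-time probability bound

Let $w_p$ be a standard Brownian motion, and define

$$
\Pi(\zeta,s)=\Pr\left[\max_{0\le p\le p'\le1}\left\{\sqrt{w_p^2+p'-p}+\sqrt{s\,p'(1-p')}\right\}\ge\zeta\right]. \tag{7}
$$

Our main result is that every admissible protocol satisfies

$$
\boxed{\ \Pr[v_{\rm c}\ge v]\le\Pr\Big[\max_{t\le\tau}\theta_t\ge\Theta\Big]\le\Pi(\zeta,s).\ } \tag{8}
$$

The proof is in Appendix A 2. The middle expression shows that the bound also controls the first-passage time to the angle $\Theta$.

A closed form follows in terms of the Gaussian tail $Q(x)=\frac12{\rm erfc}(x/\sqrt2)$. Put $\lambda=\max\{1,\zeta-\sqrt s/2\}$ and $k=\lambda-\sqrt{\lambda^2-1}$. For $\zeta>0$, Appendix A 3 gives

$$
\Pi(\zeta,s)\le P_{\rm G}:=\frac{2Q(\zeta)}{Q\big(\sqrt{k^2+s}\big)} . \tag{9}
$$

Equation (4) implies $\sqrt s\le\pi/(2\zeta)$. Hence $P_{\rm G}=4Q(\zeta)[1+O(1/\zeta)]$ for large $\zeta$, with an absolute implied constant. As $\kappa\to0$, we recover the Mandelstam–Tamm inequality $\theta_\tau\le\omega\tau$.

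We now compare with Eq. (5) in the setting of Ref. [8]. There, Markov's inequality already gives $\Pr[v_{\rm c}\ge v]\le A_{\max}/v$. Appendix A 4 proves that whenever Eq. (5) improves on this elementary estimate, $\Pi$ is strictly smaller still. Thus, for all parameters with $v>A_{\max}$,

$$
\Pr[v_{\rm c}\ge v]\le\min\left\{\Pi(\zeta,s),\frac{A_{\max}}v\right\}\le\min\{P_{\rm C},P_{\rm E}\}. \tag{10}
$$

### C. Optimality of the bound

Let $P_*$ be the supremum of $\Pr[v_{\rm c}\ge v]$ over all dimensions, pure initial states and admissible protocols, at given $(v,\tau,\omega,\kappa)$. It is the best possible bound in terms of these four parameters. For all their values,

$$
\boxed{\ \tfrac1{12}\,\Pi(\zeta,s)\le P_*\le\Pi(\zeta,s).\ } \tag{11}
$$

Moreover, for fixed $\omega$ and $\kappa$,

$$
\boxed{\ \lim_{\tau\to0}\ \sup_{0<v\le1/\tau}\left|\frac{P_*}{\Pi(\zeta,s)}-1\right|=0.\ } \tag{12}
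$$

The supremum includes thresholds of order $1/\tau$, where the probability is exponentially small. The bound therefore has both the correct exponent and the correct prefactor.

Appendix B proves the lower bounds using one qubit and one adaptive measurement channel. Additional levels or channels give no asymptotic advantage.

### D. Two-sided bounds for a fixed observable

More can be said for a single fixed $L$ measured with unit efficiency, as in Ref. [8]. Let $\kappa=r_L^2/4$. Define $\vartheta(y)$ as the angle between $|\psi_0\rangle$ and $e^{yL}|\psi_0\rangle$:

$$
\cos\vartheta(y)=\frac{\langle\psi_0|e^{yL}|\psi_0\rangle}{\langle\psi_0|e^{2yL}|\psi_0\rangle^{1/2}} .
$$

For every admissible feedback Hamiltonian, Appendix C 1 shows that almost surely

$$
|\theta_\tau-\vartheta(W_\tau)|\le(\omega+\kappa)\int_0^\tau e^{r_L|W_\tau-W_t|}\,dt . \tag{13}
$$

Let $\Gamma(\Theta)=\Pr[\vartheta(W_\tau)\ge\Theta]$. This one-dimensional Gaussian integral depends only on $L$, $|\psi_0\rangle$ and $\tau$. For any $m>0$, the reflection principle gives $\Pr[\max_t|W_\tau-W_t|\ge m]\le4Q(m/\sqrt\tau)$. With $\varepsilon=(\omega+\kappa)\tau e^{r_Lm}$, we obtain

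$$
\Gamma(\Theta+\varepsilon)-4Q\!\left(\frac m{\sqrt\tau}\right)\le\Pr[v_{\rm c}\ge v]\le\Gamma(\Theta-\varepsilon)+4Q\!\left(\frac m{\sqrt\tau}\right). \tag{14}
$$

Suppose $\Delta_0>0$. As $\tau\to0$, Appendix C 2 deduces that

$$
\Pr[v_{\rm c}\ge v]=2Q\!\left(\frac{\sqrt v}{\Delta_0}\right)+o(1), \tag{15}
$$

uniformly in $v$ and in the feedback law. It also gives ${\rm E}[v_{\rm c}]\to\Delta_0^2$ and ${\rm Var}(v_{\rm c})\to2\Delta_0^4$. Since $v_{\rm QSL}\ge{\rm E}[v_{\rm c}]$,

$$
\limsup_{\tau\to0}\Pr[v_{\rm c}\ge v_{\rm QSL}]\le2Q(1)=0.3173\ldots \tag{16}
$$

This statement does not require $v_{\rm QSL}$ to be evaluated. Section III shows that the constant is attained.

For the far tail, fix the fidelity loss $g=v\tau\in(0,1)$ and let $\tau\to0$. Writing each probability as $\exp[-(I+o(1))/(2\kappa\tau)]$, we have the following exponents.

| Quantity | $I$ | $I$ at $g=0.1$ |
|---|---|---|
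| $P_{\rm E}$ of Ref. [8] | $g^2$ | 0.010 |
| Optimum over admissible protocols (Appendix B) | $\arcsin^2\sqrt g$ | 0.104 |
| Optimum with one fixed, efficiently measured observable (Appendix C 2) | ${\rm artanh}^2\sqrt g$ | 0.107 |

For small $g$, the optimal exponents exceed the earlier one by a factor of about $1/g$.

## III. Example: a feedback-stabilized qubit

### A. Model and finite-time bounds

Following Ref. [8], take $L=\sqrt\kappa\sigma_z$, $H_t=-\alpha\kappa x^{\rm c}_t\sigma_y$ and $\rho_0=(I+\sigma_x)/2$. Here $\alpha\ge0$ is the gain, and $x_t^{\rm c},z_t^{\rm c}$ are Bloch coordinates. Thus $\omega=\alpha\kappa$ and $\Delta_0^2=\kappa$.

As shown in Ref. [8], the variable $Z_t={\rm artanh}\,z_t^{\rm c}$ satisfies $x_t^{\rm c}={\rm sech}\,Z_t$ and

$$
dZ_t=2\kappa(\alpha+2\tanh Z_t)\,dt+2\sqrt\kappa\,dW_t,\qquad Z_0=0. \tag{17}
$$

Put $q=v/\kappa$. The exceedance probability vanishes for $qs\ge1/2$ [8]. For $qs<1/2$, the event $v_{\rm c}\ge v$ is the event $|Z_\tau|\ge2\sqrt s\,\xi$, where

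$$
\xi=\frac1{\sqrt s}\,{\rm artanh}\sqrt{\frac{qs}{1-qs}} .
$$

A change of measure (Appendix C 3) gives

$$
e^{-2\alpha s}G\le\Pr[v_{\rm c}\ge v]\le e^{2\alpha s}G, \tag{18}
$$

where

$$
G=\frac12\sum_\pm e^{\pm2\alpha s}\Big[Q\big(\xi-(\alpha\pm2)\sqrt s\big)+Q\big(\xi+(\alpha\pm2)\sqrt s\big)\Big].
$$

The error factor $e^{2\alpha s}$ is independent of the threshold.

### B. Comparison with the earlier model-specific bounds

For this model, Ref. [8] sharpens Eq. (5) by taking $\chi=4s(q-M_\alpha)^2$ for $q>M_\alpha$, where $M_\alpha=\max_{|z|\le1}\sqrt{1-z^2}(1+\alpha z)$. Throughout the nontrivial region $M_\alpha<q<1/(2s)$, Appendix C 3 proves

$$
\Pr[v_{\rm c}\ge v]\le2Q\big(\xi-(\alpha+2)\sqrt s\big)\le2Q\big(\sqrt{4\chi/3}\big)<\min\{P_{\rm C},P_{\rm E}\}. \tag{19}
$$

At short times, $v_{\rm QSL}/\kappa\to\sqrt{1+\alpha^2}$ [8]. Equation (15) therefore gives

$$
\lim_{\tau\to0}\Pr[v_{\rm c}\ge v_{\rm QSL}]=2Q\big((1+\alpha^2)^{1/4}\big), \tag{20}
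$$

which attains Eq. (16) at $\alpha=0$. For the gain $\alpha=3$ used in Ref. [8], the formulas have the following limits.

| Estimate of $\Pr[v_{\rm c}\ge v_{\rm QSL}]$ | Limit as $\tau\to0$ |
|---|---|
| State-independent bounds of Ref. [8] | 1 |
| Cantelli bound of Ref. [8], with the exact mean and variance | 0.300 |
| State-independent bound $P_{\rm G}$, Eq. (9) | 0.199 |
| Both sides of Eq. (18), and the exact probability | 0.075 |

In this regime, $P_{\rm G}$ is smaller even than the moment-based bound, although it uses no trajectory statistics.

## IV. Conclusion

We have bounded the probability that a monitored trajectory exceeds a given velocity, using only the available Hamiltonian and measurement strengths. The bound is optimal within a factor of 12 for all parameters and asymptotically exact at short times. For a fixed observable, we found the exact short-time exceedance probability, its sharp ceiling $2Q(1)$ at the ensemble QSL, and the optimal tail exponent.

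Equations (11) and (12) concern a prescribed threshold and allow adaptive measurements. We have not determined the exact optimum at finite time. Bounds that use further information, such as the actual variance of $v_{\rm c}$, can be smaller for particular systems. Non-Hermitian measurement operators and jump records are not covered.

## Appendix A: Derivation of the general bound

### 1. Drift and diffusion of the angle

Fix a time and omit it from the notation. Write $\tilde L_j=L_j-\langle L_j\rangle$, $V_j=\langle\tilde L_j^2\rangle$ and $\kappa_j=r_{L_j}^2/4$. Let $\Delta$ denote the standard deviation in $\rho^{\rm c}$.

We need a known fourth-moment inequality. If $\ell,\ell'$ are independent outcomes of a projective measurement of $L_j$, then

$$
2\langle\tilde L_j^4\rangle+6V_j^2={\rm E}(\ell-\ell')^4\le r_{L_j}^2\,{\rm E}(\ell-\ell')^2=8\kappa_jV_j .
$$

Rearranging, and then using the Cauchy–Schwarz inequality, gives

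$$
\Delta(\tilde L_j^2)\le2\sqrt{V_j(\kappa_j-V_j)},\qquad \sum_j\Delta(\tilde L_j^2)\le2\sqrt{V(\kappa-V)} . \tag{A1}
$$

Purify $\rho^{\rm c}$ to a unit vector $\psi$, and extend all operators by the identity. Since $\rho_0$ is a projector, there is a unit vector $e\perp\psi$ with

$$
\rho_0\psi=\cos\theta\,(\cos\theta\,\psi-\sin\theta\,e).
$$

Equation (1) gives $dF^{\rm c}=A\,dt+\sum_jB_j\,dW_j$, where

$$
B_j=2\sqrt{\eta_j}\,{\rm Re}\langle\rho_0\psi|\tilde L_j\psi\rangle=-a_j\sin2\theta,\qquad a_j:=\sqrt{\eta_j}\,{\rm Re}\langle e|\tilde L_j\psi\rangle,
$$

$$
A=2\,{\rm Im}\langle\rho_0\psi|H\psi\rangle+\sum_j\Big[\|\rho_0\tilde L_j\psi\|^2-{\rm Re}\langle\rho_0\psi|\tilde L_j^2\psi\rangle\Big].
$$

Every Hermitian $O$ satisfies $|\langle e|O\psi\rangle|\le\Delta O\le r_O/2$. Hence $a_j^2\le V_j$, the Hamiltonian term is at least $-\omega\sin2\theta$, and

$$
{\rm Re}\langle\rho_0\psi|\tilde L_j^2\psi\rangle\le V_j\cos^2\theta+\tfrac12\Delta(\tilde L_j^2)\sin2\theta .
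$$

Taking the component along the unit vector $\rho_0\psi/\cos\theta$ gives $\|\rho_0\tilde L_j\psi\|\ge|a_j|\sin\theta$. With Eq. (A1), these estimates yield

$$
-A\le V\cos^2\theta-a^2\sin^2\theta+b\sin2\theta,\qquad b:=\omega+\sqrt{V(\kappa-V)} .
$$

Itô's formula for $\theta=\arccos\sqrt{F^{\rm c}}$ reads

$$
d\theta=\sum_ja_j\,dW_j+\frac{-A-a^2\cos2\theta}{\sin2\theta}\,dt,
$$

and Eq. (6) follows.

### 2. Comparison with one Brownian motion

First let $0<\delta<\Theta<\pi/2$. Stop all processes at $\sigma=\min\{\tau,\inf\{t:\theta_t=\Theta\}\}$. Define

$$
K_t=\int_0^tV_u\,du,\qquad X_t=\Big(\theta_t-\delta-\int_0^tb_u\,du\Big)_+,\qquad N_t=2\sum_j\int_0^tX_ua_{j,u}\,dW_{j,u}.
$$

The function $\arccos\sqrt F$ can be smoothed in the region $\theta<\delta$ without changing $X$. The function $x_+^2$ has an absolutely continuous derivative. Itô's formula therefore applies to $X^2$ with no local-time term.

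By Eq. (6), the drift of $X^2$ is at most

$$
\mathbf 1_{X>0}\big[(V-a^2)X\cot\theta+a^2\big]\le V,
$$

because $X\cot\theta\le\theta\cot\theta\le1$. Consequently, with $\langle N\rangle$ the quadratic variation,

$$
0\le X_t^2\le N_t+K_t,\qquad d\langle N\rangle_t\le4(N_t+K_t)\,dK_t . \tag{A2}
$$

The Dambis–Dubins–Schwarz theorem [20, Ch. V] states that a continuous local martingale starting at zero is a Brownian motion evaluated at its quadratic variation, possibly on an enlarged probability space. Thus $N_t=\beta(\langle N\rangle_t)$. For a Brownian motion $w$, the same theorem gives

$$
w_p^2-p=\beta'(C_p),\qquad C_p=4\int_0^pw_u^2\,du .
$$

Almost surely, $C$ is continuous, strictly increasing and unbounded.

The processes $\beta$ and $\beta'$ have the same law. By sampling $w$ from its conditional law given $\beta'$, we may place both constructions on one space with $\beta'=\beta$. The rest of the argument is pathwise. Setting $p_t=C^{-1}(\langle N\rangle_t)$, we have

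$$
N_t=w_{p_t}^2-p_t . \tag{A3}
$$

We claim that $p_t\le K_t$ for all $t$. Suppose that $p_{t_1}>K_{t_1}$, and let $t_0$ be the last zero of $p_t-K_t$ before $t_1$. On $(t_0,t_1]$,

$$
w_{p_t}^2=N_t+p_t>N_t+K_t\ge0 .
$$

Hence $C^{-1}$ is continuously differentiable near $\langle N\rangle_t$, and $p_t$ is locally absolutely continuous on this interval. Equation (A2) gives

$$
dp_t=\frac{d\langle N\rangle_t}{4(N_t+p_t)}\le dK_t .
$$

Thus $p_t-K_t$ is nonincreasing on $(t_0,t_1]$ and tends to zero as $t\downarrow t_0$. This contradicts $p_{t_1}>K_{t_1}$ and proves the claim.

Next, $K_\sigma\le s$, and the Cauchy–Schwarz inequality gives

$$
\int_0^\sigma b_u\,du\le\omega\tau+\sqrt{K_\sigma(s-K_\sigma)} .
$$

If $\theta_\sigma=\Theta$, Eqs. (A2) and (A3) imply

$$
\Theta-\delta-\omega\tau\le\sqrt{w_{p_\sigma}^2+K_\sigma-p_\sigma}+\sqrt{K_\sigma(s-K_\sigma)},\qquad0\le p_\sigma\le K_\sigma\le s .
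$$

By Brownian scaling, this event has probability at most $\Pi(\zeta-\delta/\sqrt s,s)$. The function $\Pi$ is left continuous in $\zeta$, so letting $\delta\downarrow0$ proves Eq. (8). The case $\Theta=\pi/2$ follows by letting $\Theta\uparrow\pi/2$.

### 3. The closed form

Suppose that the pair $(p,p')$ realizes the event in Eq. (7). Put $h=p'-p$ and $D=\sqrt{w_p^2+h}$, so that $D\ge\zeta-\sqrt s/2$. We always have $D-|w_p|\le\sqrt h$. If $\lambda>1$, then $D\ge\lambda$ and

$$
D-|w_p|=\frac h{D+\sqrt{D^2-h}}\le\frac h{\lambda+\sqrt{\lambda^2-1}}=kh .
$$

In both cases $D-|w_p|\le k\sqrt h$. With $c=\sqrt{k^2+s}$, it follows that

$$
\zeta\le|w_p|+k\sqrt{p'-p}+\sqrt{s(1-p')}\le|w_p|+c\sqrt{1-p}.
$$

Consider the first time $p$ at which $|w_p|+c\sqrt{1-p}\ge\zeta$. By the strong Markov property, the remaining increment carries $w$ outward by at least $c\sqrt{1-p}$ with conditional probability at least $Q(c)$. In that case $|w_1|\ge\zeta$. Hence $\Pi\,Q(c)\le2Q(\zeta)$, which is Eq. (9).

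### 4. Comparison with Eq. (5)

Let $g=v\tau\le1$, $\nu=A_{\max}/v<1$ and $d=(1-\nu)g$, so that $\chi=d^2/s$. Assume $\min\{P_{\rm C},P_{\rm E}\}<\nu$. We prove that $\Pi<\min\{P_{\rm C},P_{\rm E}\}$.

If $P_{\rm C}<\nu$, then $s<\nu(1-\nu)g^2$. If $P_{\rm E}<\nu$, then $\chi>2\ln(1/\nu)\ge4(1-\nu)^2$. Either way, $s<1/4$.

The elementary inequality $\sin^2\Theta\le3\Theta/4$ and the bound $\omega\tau\le\nu g$ give

$$
\zeta\sqrt s=\Theta-\omega\tau\ge d+g/3 .
$$

We distinguish two cases.

- If $\chi\le5/2$, then $P_{\rm C}\le P_{\rm E}$, so $P_{\rm C}<\nu$ and $s+d^2<dg$. Therefore $\zeta^2s\ge\frac43dg>\frac54(s+d^2)$.
- If $\chi>5/2$, then $s+d^2<\frac75d^2$. Since $g\ge d$, we get $\zeta^2s\ge\frac{16}9d^2>\frac54(s+d^2)$.

In both cases, $\zeta^2/(1+s)=1+\chi'$ for some $\chi'>\chi$.

By the Cauchy–Schwarz inequality, the expression maximized in Eq. (7) is at most $\sqrt{1+s}\,\sqrt{w_p^2+1-p}$. The process $w_p^2+1-p$ is a nonnegative martingale of mean one on $[0,1]$. Doob's maximal inequality and the reflection principle give

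$$
\Pi\le\Pr\Big[\max_{p\le1}(w_p^2+1-p)\ge1+\chi'\Big]\le\min\left\{\frac1{1+\chi'},\,4Q(\sqrt{\chi'})\right\}.
$$

Thus $\Pi<P_{\rm C}$, which settles the first case. The function $4Q(x)e^{x^2/2}$ is decreasing and is below one at $x=3/2$. In the second case we therefore also have $\Pi<P_{\rm E}$.

## Appendix B: Qubit protocols that attain the bound

### 1. Radial and tangential measurements

Take a qubit with $\rho_0=(I+\sigma_z)/2$, so that its Bloch vector $\mathbf r$ has $z=\cos2\theta$. Measure $L_t=\sqrt\kappa\,\mathbf n_t\cdot\boldsymbol\sigma$ with unit efficiency, where $\mathbf n_t$ is a unit vector perpendicular to $\mathbf r_t$. The record then equals $W$, and the measurement contributes

$$
d\mathbf r=-2\kappa\mathbf r\,dt+2\sqrt\kappa\,\mathbf n\,dW .
$$

In the *radial* mode, $\mathbf r=(\sin2\phi,0,\cos2\phi)$ and $\mathbf n=(\cos2\phi,0,-\sin2\phi)$. With $H_t=h_t\sigma_y$ and $|h_t|\le\omega$, the solution is

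$$
d\phi=h_t\,dt+\sqrt\kappa\,dW .
$$

In the *tangential* mode, $H_t=0$ and $\mathbf n$ is the azimuthal unit vector. Then $dz=-2\kappa z\,dt$, and the azimuth has increment $2\sqrt\kappa\,dW/\sqrt{1-z^2}$. This mode is well defined from any pure state other than the poles.

### 2. Proof of Eq. (11)

If $\zeta\le0$, a unitary rotation reaches $\Theta$, and $P_*=\Pi=1$.

For $\zeta>0$, use the radial mode with $h_t=\omega$. Turn the measurement off when $\sqrt\kappa\,W_t$ first equals $\Theta-\omega\tau$. If this happens by time $\tau$, then $\phi_\tau=\Theta$. The reflection principle gives $P_*\ge2Q(\zeta)$.

If $\zeta\le1.72$, then $P_*>0.085>1/12\ge\Pi/12$. If $\zeta>1.72$, then $s\le\pi^2/(4\zeta^2)<0.84$ and $k\le1$. Hence $Q(\sqrt{k^2+s})>Q(1.36)>1/12$, and Eq. (9) gives $\Pi\le24Q(\zeta)\le12P_*$.

### 3. Proof of Eq. (12)

Take any sequence of times $\tau\to0$ and thresholds $v$. Put $\mu=\omega\tau/\sqrt s$, so that $\mu\to0$ and $\zeta\ge-\mu$. It suffices to show that $P_*/\Pi\to1$ along subsequences on which $\zeta\to\zeta_0\in[0,\infty]$. We use the scaled time $p=t/\tau$ and write $w_p=W_{p\tau}/\sqrt\tau$.

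*Case $\zeta_0<\infty$.* Set $H_t=0$ and begin in the radial mode. Switch to the tangential mode at the first $p\in[s,1]$ for which

$$
e^{-2s(1-p)}\cos(2\sqrt s\,w_p)\le\cos2\Theta .
$$

A switch at a pole could occur only at $p=s$ or at one other deterministic time, so it has probability zero. After a switch, $\theta_\tau\ge\Theta$ with certainty. Therefore

$$
P_*\ge\Pr\left[\max_{s\le p\le1}\frac{1-e^{-2s(1-p)}\cos(2\sqrt s\,w_p)}{2s}\ge\frac{\sin^2\Theta}{s}\right].
$$

For each continuous path, the maximum tends to $S=\max_{p\le1}(w_p^2+1-p)$. The threshold tends to $\zeta_0^2$.

The law of $S$ has no atoms. Indeed, $w_p^2-p=\beta'(C_p)$ with $C$ strictly increasing. This process therefore almost surely exceeds any given nonnegative level immediately after first reaching it. It also has probability zero of being at that level when $p=1$.

The lower bound thus converges to $\Pr[S\ge\zeta_0^2]=\Pi(\zeta_0,0)>0$. The upper bound has the same limit, because

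$$
\Pi(\zeta,0)\le\Pi(\zeta,s)\le\Pi(\zeta-\sqrt s/2,0).
$$

*Case $\zeta_0=\infty$.* Equation (9) gives $\Pi\le4Q(\zeta)[1+o(1)]$.

For the lower bound, use the radial mode with $h=0$ until $p_0=1/\zeta$, and with $h=\omega\,{\rm sgn}(w_{p_0})$ afterwards. As soon as $|\phi|/\sqrt s-\mu p=\zeta$, turn the measurement off and rotate outward at speed $\omega$. The final angle is then $\Theta$.

Let $\zeta'=\zeta+\mu/\zeta$. The protocol succeeds if $|w|$ reaches $\zeta'$ by time $p_0$, or reaches it later with the sign of $w_{p_0}$. Reaching it later with the opposite sign requires $|w_p-w_{p_0}|\ge\zeta'$ for some $p>p_0$.

Reflection and inclusion–exclusion give $\Pr[\max_{p\le1}|w_p|\ge\zeta']\ge4Q(\zeta')-4Q(3\zeta')$. Hence

$$
P_*\ge4Q(\zeta')-4Q(3\zeta')-4Q\!\left(\frac{\zeta'}{\sqrt{1-1/\zeta}}\right)=4Q(\zeta)[1+o(1)].
$$

The last step uses $Q(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$ and $\zeta'^2-\zeta^2\to0$. This proves Eq. (12). At fixed $g=v\tau$, it also gives the exponent $\arcsin^2\sqrt g$.

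## Appendix C: Details for a fixed observable

### 1. The pathwise estimate

The state remains pure. With $\tilde L_t=L-\langle L\rangle_t$, it obeys [6]

$$
d\psi_t=\big(-iH_t-\tfrac12\tilde L_t^2\big)\psi_t\,dt+\tilde L_t\psi_t\,dW_t .
$$

Let $U_t=\exp(-\int_0^t\tilde L_u\,dW_u)$, which is a positive scalar multiple of $e^{-W_tL}$. Itô's product rule gives

$$
d(U_t\psi_t)=U_t\big(-iH_t-\tilde L_t^2\big)\psi_t\,dt .
$$

For each sample path, $\gamma_t=e^{W_\tau L}U_t\psi_t$ is therefore an absolutely continuous curve. It joins $e^{W_\tau L}\psi_0$ to a multiple of $\psi_\tau$.

The Fubini–Study speed of this curve is $\min_{c\in\mathbb C}\|\dot\gamma_t-c\gamma_t\|/\|\gamma_t\|$. With $T_t=e^{(W_\tau-W_t)L}$, it is at most

$$
\|T_t\|\,\|T_t^{-1}\|\,\big[\Delta H_t+\Delta(\tilde L_t^2)\big]\le e^{r_L|W_\tau-W_t|}(\omega+\kappa),
$$

where we used Eq. (A1). Integrating and applying the triangle inequality proves Eq. (13).

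### 2. Asymptotics

Let $t_\pm$ be the extreme eigenvalues of $T=e^{yL}$. The inequality $\langle(t_+-T)(T-t_-)\rangle\ge0$ gives Kantorovich's inequality $(t_++t_-)\langle T\rangle\ge2\sqrt{t_+t_-\langle T^2\rangle}$. Equivalently,

$$
\sin\vartheta(y)\le\tanh(\sqrt\kappa\,|y|). \tag{C1}
$$

For $\Delta_0>0$, expansion at $y=0$ gives $\vartheta(y)=\Delta_0|y|+O(y^2)$. The right side of Eq. (13) is $O(\tau)$ in every $L^n$ norm with $n<\infty$, and its law does not depend on the feedback. Together with Eq. (C1), this shows that

$$
v_{\rm c}-\Delta_0^2W_\tau^2/\tau\to0
$$

in every such norm, uniformly in the feedback. The variable $W_\tau^2/\tau$ is the square of a standard Gaussian, and its distribution function is uniformly continuous. Equation (15) and the stated moment limits follow.

Now fix $g=v\tau\in(0,1)$. For $0<\Theta'<\pi/2$, Eq. (C1) gives

$$
\Gamma(\Theta')\le2Q\!\left(\frac{{\rm artanh}(\sin\Theta')}{\sqrt s}\right).
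$$

Put $y_*={\rm artanh}(\sqrt g)/\sqrt\kappa$ and fix $m>y_*$ in Eq. (14). Then $\varepsilon\to0$, so the exponent is at least ${\rm artanh}^2\sqrt g$, uniformly over systems.

For the converse, take $L=\sqrt\kappa\sigma_z$ and a pure initial state with $z_0=-\sqrt g$. The map $e^{yL}$ moves the state along a meridian and shifts ${\rm artanh}\,z$ by $2\sqrt\kappa y$. Thus $\vartheta$ is continuous and strictly increasing for $y>0$, with $\vartheta(y_*)=\Theta$. The lower bound in Eq. (14) then has exponent ${\rm artanh}^2\sqrt g$.

### 3. The qubit model

In the time variable $u=4\kappa t$, Eq. (17) has unit noise and the bounded drift $f(Z)=\alpha/2+\tanh Z$. Note that

$$
f^2+f'=1+\alpha^2/4+\alpha\tanh Z .
$$

By Girsanov's theorem and Itô's formula, the law of $Z$ on $[0,4s]$ has the density

$$
e^{\alpha Z_{4s}/2}\cosh(Z_{4s})\;e^{-(2+\alpha^2/2)s}\;\exp\Big(-\frac\alpha2\int_0^{4s}\tanh Z_u\,du\Big)
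$$

with respect to Wiener measure. The last factor lies between $e^{-2\alpha s}$ and $e^{2\alpha s}$. Under Wiener measure, $Z_{4s}$ is a centered Gaussian of variance $4s$. Integrating the other factors over $|Z_{4s}|\ge2\sqrt s\,\xi$ gives $G$, which proves Eq. (18).

In the original time variable, Eq. (17) implies $|Z_\tau|\le2\sqrt\kappa|W_\tau|+2(\alpha+2)s$. This is the first inequality of Eq. (19).

For the second, put $y=\sqrt{qs/(1-qs)}$. Then

$$
\frac{{\rm artanh}\,y}{qs}\ge\frac{(y+y^3/3)(1+y^2)}{y^2}\ge\frac1y+\frac{4y}3\ge\frac4{\sqrt3}.
$$

Choosing $z=1/2$ in the definition of $M_\alpha$ gives $\alpha+2\le4M_\alpha/\sqrt3$. Hence

$$
\xi-(\alpha+2)\sqrt s\ge\frac4{\sqrt3}\sqrt s\,(q-M_\alpha)=\sqrt{4\chi/3}.
$$

Finally, $2Q(x)\le\min\{e^{-x^2/2},(1+x^2)^{-1}\}$ for $x>0$. The first estimate is standard. The second is Cantelli's inequality applied at time one to Brownian motion stopped at level $x$, which has mean zero and variance at most one. Taking $x=\sqrt{4\chi/3}>\sqrt\chi$ completes the proof of Eq. (19).
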